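\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title{{\bf Completions, sewing and the vertex tensor category of
$C_{1}$-cofinite modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that, for any grading-restricted
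M\"obius vertex algebra, logarithmic intertwining operators among
$C_1$-cofinite modules are associative and these modules form a vertex tensor
category, and in particular a braided tensor category with a twist. We first
construct tensor product modules by completing tensor products of vector
spaces. We then deduce convergence, associativity and coherence from one
sewing theorem. The theorems of Huang, Lepowsky and Zhang are not used. Apart
from elementary analysis, the only outside input is the form of the solutions
of a linear ordinary differential equation with a simple pole.
\end{abstract}

\section{Introduction}

Vertex tensor categories were introduced by Huang and Lepowsky \cite{HL}. In
the eight papers \cite{HLZ}, Huang, Lepowsky and Zhang constructed them from
module categories that satisfy a list of assumptions, one of which is closure
under contragredients.

The usual way to check these assumptions is through $C_1$-cofiniteness. For a
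module $W$ over a graded vertex algebra $V$, let $C_1(W)$ be the span of the
vectors $v_{-1}w$ with $v\in V_+=\coprod_{n>0}V_{(n)}$ and $w\in W$. One calls
$W$ \emph{$C_1$-cofinite} if $C_1(W)$ has finite codimension. The condition
goes back to Nahm \cite{N}. Huang \cite{H2} derived differential equations
from it, and Miyamoto \cite{M1} showed that fusion products preserve it. The
works \cite{CJORY}, \cite{CY} and their successors gave tensor categories of
$C_1$-cofinite modules when contragredients remain $C_1$-cofinite. Huang then
removed this restriction.

\begin{thm}[{\cite[Theorem 1.2]{H3}}]\label{main}
Suppose that $V$ is a grading-restricted M\"obius vertex algebra, and write
$\CC$ for the category of its $C_1$-cofinite grading-restricted generalized
modules.
\begin{enumerate}
\item Products and iterates
$$\langle w',\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle,\qquad
\langle w',\Y^1(\Y^2(w_1,z_1-z_2)w_2,z_2)w_3\rangle$$
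of logarithmic intertwining operators among objects of $\CC$ converge
absolutely for $|z_1|>|z_2|>0$ and $|z_2|>|z_1-z_2|>0$, respectively. On the
common region, every product is an iterate and every iterate is a product.
\item The $P(z)$-tensor products exist in $\CC$ and belong to a natural vertex
tensor category structure. In particular, $\CC$ is a braided tensor category
with twist $e^{2\pi iL(0)}$.
\end{enumerate}
\end{thm}

Since $V$ need not have a conformal vector, the spheres that index the vertex
tensor category carry M\"obius local coordinates, as in \cite{H3}. Negative
weights in $V$ and complex weights in modules are allowed.

The proof in \cite{H3} adapts the results of \cite{HLZ} to categories without
contragredients and then verifies seven assumptions. It therefore rests on the
compatibility condition, the local grading restriction conditions, the
expansion condition and the convergence and extension property, and on the
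long arguments that connect them. The purpose of this paper is to prove
Theorem \ref{main} from the definitions, without any of these notions.

There are two main steps. Theorem \ref{tensor} obtains the tensor product
module by completing $W_1\otimes\cdots\otimes W_n$ along an explicit
filtration $F^r$. The Jacobi identity is inherited from $W_1$ by continuity.
Theorem \ref{sewing} shrinks a cluster of points by a factor $q$. A correlation
function is then divisible by $q^r$, up to a fixed power of $q$, on the $r$-th
filtration subspace of the cluster. Each coefficient of its expansion in $q$
therefore factors through the completion, which is the tensor product module.
So no intermediate module has to be extracted from a correlation function.
Products and iterates are two cases of this one statement.

Several ingredients are known. The completion is modeled on the construction of
Kazhdan and Lusztig for affine Lie algebras \cite{KL}. Related constructions
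appear in \cite{N}, \cite{GK} and \cite{TW}; see \cite{KR} for a survey. The
reduction modulo $C_1$ is Nahm's, and its use for differential equations is
Huang's \cite{H2}. Differential equations in a sewing parameter are used in
\cite{TUY}, \cite{KL}, \cite{NT} and \cite{G}. Gui and Zhang \cite{GZ} prove a
counterpart of Theorem \ref{sewing} in all genera for $C_2$-cofinite vertex
operator algebras.

Besides \cite{H3}, two works are closest to ours. Miyamoto's preprint
\cite{M2} treats associativity and the pentagon for $C_1$-cofinite modules over
a vertex operator algebra, using Fuchsian systems in one variable. It bounds
the exponents of four-point functions uniformly and then builds a module and
two intertwining operators from their expansions; our continuity argument
replaces these steps. Moriwaki \cite{Mo} constructs parallel transport and
gluing of conformal blocks for $C_1$-cofinite modules with finitely generated
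contragredients over a vertex operator algebra of CFT type. He obtains a
pseudo-braided category and shows that tensor products represent it in the
rational $C_2$-cofinite case. We derive coherence by the same principle. The
contribution of the present paper lies in the short proofs of Theorem
\ref{tensor} and Theorem \ref{sewing}(2) in full generality.

Section 2 constructs the tensor products. Section 3 treats parallel transport
and sewing. Section 4 adds local coordinates and proves Theorem \ref{main}.

\section{Tensor products as completions}

In this section, we construct the tensor product of finitely many objects of
$\CC$ placed at distinct points of $\C$.

We use the definitions of M\"obius vertex algebra, generalized module and
logarithmic intertwining operator in Parts I and II of \cite{HLZ}. A
generalized module $W=\coprod_{h\in\C}W_{[h]}$ is graded by the generalized
eigenspaces of $L(0)$, and module maps commute with $L(-1),L(0),L(1)$. Write
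$\pi_h$ for the projection to $W_{[h]}$ and $W'$ for the graded dual. The
subscript $\le N$ denotes the sum of the weight spaces with $\Re h\le N$. We
give $\overline W=\prod_hW_{[h]}$ the topology defined by the subspaces
$\prod_{\Re h>N}W_{[h]}$, and we extend module maps to these spaces without
changing notation.

Let $W$ be lower bounded and $C_1$-cofinite, and let $B$ be a graded
complement of $C_1(W)$. By induction on weight, $W$ is spanned by the vectors
$v^1_{-1}\cdots v^k_{-1}b$ with $v^i\in V_+$ and $b\in B$. Hence the weights
of $W$ lie in $S+\N$ for a finite set $S$, each $W_{\le N}$ is
finite-dimensional, and $W$ is in $\CC$. The nilpotent part of $L(0)$ commutes
with all $v_m$, so a fixed power of it vanishes on $W$. Also $V$ is in $\CC$,
because $V_+\subset C_1(V)$.

To treat $V$ and $\mathfrak{sl}_2$ together, introduce a symbol $\omega$ of
weight $2$ with $\omega_m=L(m-1)$ for $m=0,1,2$. A \emph{current} is a symbol
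$a=v[f]$, where either $v\in V$ is homogeneous and $f\in\C(x)$, or $v=\omega$
and $f$ is a polynomial of degree at most $2$. If $f=\sum f_m(x-p)^m$ near
$p\in\C$, put $a_p=\sum f_mv_m$, an operator on $W$. If $f=\sum f_mx^m$ near
$\infty$, put $a_\infty=\sum f_mv_m$, an operator on $\overline W$. The module
axioms give, at every point,
\begin{equation}\label{brackets}
\begin{gathered}
(L(-1)v)[f]=-v[f'],\qquad
\big[\omega[f],\omega[g]\big]=\omega[f'g-fg'],\\
\big[u[f],v[g]\big]=\sum_{j\ge0}\tfrac1{j!}(u_jv)[f^{(j)}g]
\qquad(v\in V,\ u\in V\cup\{\omega\}).
\end{gathered}
\end{equation}
Let $\deg f$ be the top exponent of $f$ at $\infty$, and define the
\emph{order} of a current by
$$\ord v[f]=\wt v-1-\deg f .$$
Then $a_\infty$ raises weights by at least $\ord a$, and $[a,b]$ is a sum of
currents of order at least $\ord a+\ord b$.

Let $X_n$ be the space of $n$-tuples $z=(z_1,\dots,z_n)$ of distinct complex
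numbers, and let $R_z=\C[x,(x-z_1)^{-1},\dots,(x-z_n)^{-1}]$. A current $v[f]$
is \emph{over $z$} if $f\in R_z$. For $W_1,\dots,W_n$ in $\CC$, put
$\bW=W_1\otimes\cdots\otimes W_n$ and $a_z=\sum_ia_{z_i}^{(i)}$, where the
superscript indicates the factor acted on. The operators $a_z$ also satisfy
\eqref{brackets}.

\begin{defn}
For $W$ in $\CC$, an \emph{intertwining map at $z$} is a linear map
$I:\bW\to\overline W$ such that $Ia_z=a_\infty I$ for all currents $a$ over
$z$. These maps form a space $\II_z(\bW;W)$. We call $I$ \emph{universal} if
every intertwining map at $z$ with source $\bW$ equals $\phi I$ for a unique
module map $\phi$.
\end{defn}

At the configuration $P(z)=(z,0)$, these are the $P(z)$-intertwining maps of
\cite{HLZ} written in components, and a universal one is a $P(z)$-tensor
product.

For $r\in\Z$, let $F^r=F^r\bW$ be the span of the vectors
$a^1_z\cdots a^k_zw$, where $k\ge0$, $w\in\bW$, and the $a^i$ are currents over
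$z$ whose orders are positive and have sum at least $r$. Thus $F^r=\bW$ for
$r\le0$. Put $L=\omega[x]_z$.

\begin{thm}\label{tensor}
Let $n\ge1$. Then $\varprojlim\bW/F^r=\overline T$ for an object
$T=T_z(\bW)$ of $\CC$. The canonical map $\tau:\bW\to\overline T$ is a
universal intertwining map at $z$ with dense image. For each $h$ and all large
$r$, the map $\pi_h\tau$ induces an isomorphism
\begin{equation}\label{weight-space}
\bW/\big(F^r+(L-h)^r\bW\big)\cong T_{[h]}.
\end{equation}
\end{thm}

\begin{proof}
All currents in this proof are over $z$, and we omit the subscript $z$. We have
\begin{equation}\label{cont}
aF^r\subset F^{r+\ord a}.
\end{equation}
For $\ord a>0$ this holds by definition. Otherwise it follows from
$aa^1=a^1a+[a,a^1]$ by induction on the length $k$ of a spanning vector. So
currents act continuously on $\widehat\bW=\varprojlim\bW/F^r$.

\emph{Step 1: the grading.} Let $\bB=B_1\otimes\cdots\otimes B_n$, where $B_i$
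is a graded complement of $C_1(W_i)$. For $v\in V_+$,
\begin{equation}\label{nahm}
v[(x-z_i)^{-1}]w=v_{-1}^{(i)}w
-\sum_{j\ne i}\sum_{m\ge0}(z_i-z_j)^{-m-1}v_m^{(j)}w .
\end{equation}
Let $C\subset F^1$ be the span of these vectors. For homogeneous $w$, the terms
of the double sum have total weight at least $1$ less than $v_{-1}^{(i)}w$.
Induction on total weight gives $\bW=\bB+C$. Thus $F^0/F^1$ is
finite-dimensional, and $p(L)$ vanishes on it for some polynomial $p\ne0$. Let
$S$ be the set of roots of $p$.

If $a=v[f]$ has order $d$, then $[L,a]=v[(\wt v-1)f-xf']$ equals $da$ plus a
current of higher order. Hence, when the positive orders of $a^1,\dots,a^k$ add
up to $r$,
$$(L-r)a^1\cdots a^kw\equiv a^1\cdots a^kLw \pmod{F^{r+1}}.$$
So $p(L-r)$ vanishes on $F^r/F^{r+1}$. It follows that $\bW/F^r$ is a finite sum
of generalized eigenspaces of $L$, and that for fixed $h$ the generalized
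$h$-eigenspace stabilizes as $r\to\infty$. Call its stable value $T_{[h]}$ and
put $T=\coprod_{h\in S+\N}T_{[h]}$. Then $\widehat\bW=\overline T$ as
topological vector spaces, and \eqref{weight-space} holds.

\emph{Step 2: the module structure.} The ring $R_z$ is dense in
$\C((x^{-1}))$. By \eqref{cont}, for $v\in V$ the operator $v[f]$ on
$\widehat\bW$ is therefore defined by continuity for every
$f\in\C((x^{-1}))$, and \eqref{brackets} and \eqref{cont} persist. Put
$v_m=v[x^m]$ and $L(j)=\omega[x^{j+1}]$. Formula \eqref{brackets} gives the
$\mathfrak{sl}_2$-relations and the $L(-1)$-derivative property. In particular
$v_m$ has weight $\wt v-m-1$, so it preserves $T$ and satisfies lower
truncation there. The residue theorem gives $\one_m=\delta_{m,-1}$.

It remains to prove the Jacobi identity. Put $s=x-z_1$. For homogeneous
$u,v\in V$ and $l\in\Z$, consider the equation
\begin{equation}\label{jacobi}
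\begin{split}
&\sum_{j\ge0}\tfrac1{j!}(u_{l+j}v)[f^{(j)}g]\,w\\
&\quad=\sum_{j\ge0}(-1)^j\binom lj
\Big(u[s^{l-j}f]\,v[s^jg]-(-1)^l\,v[s^{l-j}g]\,u[s^jf]\Big)w .
\end{split}
\end{equation}
Fix $w=w_1\otimes\cdots\otimes w_n$, and take $f$ and $g$ in
$\prod_{i\ge2}(x-z_i)^k\,\C[s,s^{-1}]$. If $k$ is large, depending only on
$u,v,l,w$, then every operator in \eqref{jacobi} acts on the first factor
alone. In that case \eqref{jacobi} is the Jacobi identity of $W_1$.

Such $f$ and $g$ are dense in $\C((x^{-1}))$, and such $w$ span a dense subspace
of $\widehat\bW$. The series in \eqref{jacobi} converges for all $f,g,w$,
because the orders of the left factors tend to infinity with $j$. Both sides
are continuous in each of $f,g,w$, because every term shifts the filtration by
at least $\ord u[f]+\ord v[g]-l$. So \eqref{jacobi} holds for all
$f,g\in\C((x^{-1}))$ and $w\in\widehat\bW$.

Finally, $\sum_j(-1)^j\binom lj(x-z_1)^{l-j}(y-z_1)^j$ is the expansion of
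$(x-y)^l$ in $\C[y]((x^{-1}))$, which does not depend on $z_1$. Modulo any
given filtration subspace, only finitely many powers of $x$ in a left factor
contribute to \eqref{jacobi}. We may therefore replace $s$ by $x$. Taking $f$
and $g$ to be powers of $x$ gives the Jacobi identity for $T$.

\emph{Step 3: cofiniteness and universality.} By construction $\tau$ has dense
image and $\tau a=a_\infty\tau$. For $v\in V_+$,
$$v[(x-z_i)^{-1}]_\infty=\sum_{m\ge0}\frac{z_i^m}{m!}\,(L(-1)^mv)_{-1},$$
so all components of $\tau(C)$ lie in $C_1(T)$. Thus $\bB$ maps onto
$(T/C_1(T))_{\le N}$ for every $N$. This gives Nahm's inequality
$\dim T/C_1(T)\le\dim\bB$. As $T$ is lower bounded, it is in $\CC$.

An intertwining map $I:\bW\to\overline W$ is continuous, since $a_\infty$
raises weights by at least $\ord a$. Its continuous extension
$\overline T\to\overline W$ commutes with the currents over $z$, hence with all
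$v_m$ and $L(j)$. It therefore restricts to a module map $\phi:T\to W$ with
$I=\phi\tau$. Density gives the uniqueness of $\phi$.
\end{proof}

\section{Parallel transport and sewing}

In this section, we first let the points move. We then prove the sewing theorem
and two of its consequences.

A family $I_z\in\II_z(\bW;W)$ on an open subset of $X_n$ is \emph{flat} if its
matrix coefficients are holomorphic and
$\partial_iI_z=I_zL(-1)^{(i)}$, where $\partial_i=\partial/\partial z_i$.

\begin{prop}\label{transport}
Every intertwining map at a point of $X_n$ extends uniquely to a flat family on
the universal cover of $X_n$. The resulting parallel transport commutes with
module maps, and hence preserves universality.
\end{prop}

\begin{proof}
A flat family with value $I$ at $z^0$ must have the Taylor series
$$I_z=I\exp\Big(\sum_i(z_i-z^0_i)L(-1)^{(i)}\Big).$$
This gives uniqueness and compatibility with module maps. By the monodromy
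theorem, it suffices to show that the series defines a flat family on every
ball in $X_n$ centered at $z^0$.

Let $R$ be the ring of regular functions on $X_n$. Consider currents $v[f]$ in
which $f$ is a linear combination of the functions $x^m$ and $(x-z_i)^{-m}$,
$m\ge0$. Since $[L(-1),v_m]=-mv_{m-1}$, we have
$[\partial_i+L(-1)^{(i)},v[f]_z]=v[\partial_if]_z$ on $R\otimes\bW$. So the
formal series $D(f,w)=I_z(v[f]_zw)-v[f]_\infty I_z(w)$ satisfy
$$\partial_iD(f,w)=D(\partial_if,w)+D(f,L(-1)^{(i)}w).$$
They all vanish at $z^0$, and hence they vanish identically.

Fix $N$. Composition with $v[(x-z_i)^{-1}]_\infty$, $v\in V_+$, preserves
$R\otimes W'_{\le N}$. By $D=0$, \eqref{nahm} and induction on total weight, the
$R$-span of the series $\langle w',I_z(w)\rangle$ with $w'\in W'_{\le N}$ is
generated by those with $w\in\bB$. A finite column $\varphi$ of generators thus
satisfies $\partial_i\varphi=A_i\varphi$ for some matrices $A_i$ over $R$. On
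each complex line through $z^0$, this is a linear differential equation with no
singularity in the ball, depending holomorphically on the direction. So
$\varphi$ converges to a holomorphic function on the ball, and the identities
$D=0$ hold there.
\end{proof}

Let $q^{L(0)}$ act on $\bW$ factor by factor. A flat family satisfies
\begin{equation}\label{scale}
q^{L(0)}I_z(w)=I_{qz}(q^{L(0)}w),
\end{equation}
because both sides solve $q\,d\psi/dq=L(0)\psi$ and agree at $q=1$. For $n=2$
it follows that $\Y(w_1,y)w_2=I_{(y,0)}(w_1\otimes w_2)$ is a series in powers
of $y$ and $\log y$. The intertwining property is the Jacobi identity together
with the $\mathfrak{sl}_2$-relations for $\Y$, and flatness is the
$L(-1)$-derivative property. Conversely, evaluating a logarithmic intertwining
operator gives an intertwining map. Thus logarithmic intertwining operators are
the same as flat families for $n=2$; compare Proposition 4.8 in Part III of
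\cite{HLZ}.

Let $S\subset\C$ be a finite set of numbers that are distinct modulo $\Z$. A
\emph{logarithmic series of type $(S,\ell)$} is an expression
$$G(q)=\sum_{s\in S}\sum_{0\le l<\ell}q^s(\log q)^lg_{s,l}(q),
\qquad g_{s,l}\in\C[[q]].$$
It \emph{converges} for $|q|<\rho$ if all $g_{s,l}$ do. We need the following
classical facts.

\begin{lemma}\label{ode}
Let $A(q)=\sum A_jq^j$ be a square matrix, holomorphic for $|q|<\rho$.
\begin{enumerate}
\item Every multivalued holomorphic solution of $q\varphi'=A\varphi$ on
$0<|q|<\rho$ is given by logarithmic series that converge for $|q|<\rho$.
\item Every formal solution in logarithmic series converges for $|q|<\rho$. If
$A$ and the coefficients of a solution of fixed type depend holomorphically on
parameters, the convergence is locally uniform in them.
\item A convergent logarithmic series is determined by its sum, and it converges
on every punctured disc to which its sum continues analytically. Locally
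uniform limits of convergent series of a fixed type are again such series and
can be computed coefficientwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a fundamental matrix $P(q)q^{E}$, where $E$ is constant and $P$ is
holomorphic on $0<|q|<\rho$ with at most a pole at $0$
\cite[Chapter 4, Theorems 1.1 and 2.1]{CL}.

(2) Write the part of $\varphi$ with exponents in $s+\N$ as
$\sum_mq^{s+m}\varphi_m$, where the $\varphi_m$ are polynomials in $\log q$ of
bounded degree. Then
$m\varphi_m=\sum_jA_j\varphi_{m-j}-(s+d/d\log q)\varphi_m$. For $t<\rho$, the
numbers $b_m=t^m\|\varphi_m\|$ therefore satisfy $mb_m\le c\max_{j\le m}b_j$,
with $c$ locally independent of the parameters. Hence
$b_m\le\max_{j\le c}b_j$ for all $m$.

(3) The sequences $j\mapsto e^{2\pi ijs}(\log q+2\pi ij)^l$ form a basis of the
solutions of a linear recurrence of order $\ell|S|$. So each $g_{s,l}(q)$ is a
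linear combination of the branches $G(e^{2\pi ij}q)$, $0\le j<\ell|S|$, with
coefficients that are entire in $\log q$ and independent of $G$. The assertions
now follow from Cauchy's formula.
\end{proof}

Let $\bU=U_1\otimes\cdots\otimes U_k$ and $\bW=W_1\otimes\cdots\otimes W_n$,
with $k\ge1$ and $n\ge0$; all modules are in $\CC$. We say that $\zeta\in X_k$
can be \emph{sewn} into the point $z_0$ of $(z_0,z)\in X_{1+n}$ if, for some
$\rho>1$,
$$\rho\,|\zeta_i|<|z_j-z_0|\qquad(1\le i\le k,\ 1\le j\le n).$$
Then $(z_0+q\zeta,z)\in X_{k+n}$ for $0<|q|<\rho$.

\begin{thm}\label{sewing}
In this situation, let $J\in\II_\zeta(\bU;M)$.
\begin{enumerate}
\item For $I\in\II_{(z_0,z)}(M\otimes\bW;W)$, the logarithmic series
$$\sum_h\big\langle w',I\big(q^{L(0)}\pi_hJ(u)\otimes w\big)\big\rangle$$
converge for $|q|<\rho$. Their values at $\log q=0$ define an element
$I\circ J$ of $\II_{(z_0+\zeta,z)}(\bU\otimes\bW;W)$. If $I$ and $J$ vary in
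flat families, the convergence is locally uniform and $I\circ J$ is flat.
\item If $J$ is universal, then $I\mapsto I\circ J$ is a bijection between these
two spaces. In particular, if $I$ and $J$ are universal, so is $I\circ J$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: three equations.} Put $E=W'\otimes\bW$. For a current $a$, set
$$(w'\otimes w)a=(w'a_\infty)\otimes w-w'\otimes a_zw .$$
Since $\overline W=(W')^*$, a linear map $I:M\otimes\bW\to\overline W$ is a
bilinear form on $E\times M$. It is an intertwining map if and only if
$$\delta_a(e,y)=I(ea,y)-I(e,a_{z_0}y)$$
vanishes for all currents $a$ over $(z_0,z)$.

We study bilinear maps $\Phi$ on $E\times\bU$ whose values are either
logarithmic series or multivalued holomorphic functions on $0<|q|<\rho$. With
$L=\omega[x]_\zeta$ and $d=\wt v$, consider the equations
\begin{align}
q\tfrac{d}{dq}\Phi(e,u)&=\Phi(e,Lu),\label{A}\\
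\Phi(e,v[g]_\zeta u)&=q^{d-1}\Phi\big(e\,v[g(\tfrac{x-z_0}q)],u\big)
&&(v[g]\text{ over }\zeta),\label{B}\\
\Phi(e\,v[f],u)&=q^{1-d}\Phi\big(e,v[f(z_0+qx)]_\zeta u\big)
&&(v[f]\text{ over }z).\label{C}
\end{align}
The right sides of \eqref{B} and \eqref{C} are finite linear combinations of
values of $\Phi$. The coefficients are rational in $q$ and have no poles in
$0<|q|<\rho$. Write $g=\sum g_mx^m$ near $\infty$ and $f=\sum f_m(x-z_0)^m$
near $z_0$. Expanding the coefficients at $q=0$ turns these right sides into
\begin{equation}\label{expanded}
\sum_{m\le\deg g}g_mq^{d-m-1}\Phi(e\,v[(x-z_0)^m],u),\qquad
\sum_{m\ge0}f_mq^{m+1-d}\Phi(e,v[x^m]_\zeta u).
\end{equation}

For any bilinear form $I$ on $E\times M$, the logarithmic series
$$\Phi_I(e,u)=I(e,q^{L(0)}J(u))$$
satisfy \eqref{A}. Since $q^{L(0)}v_m=q^{d-m-1}v_mq^{L(0)}$ and $J$ is an
intertwining map, \eqref{expanded} shows that \eqref{B} and \eqref{C} for
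$\Phi_I$ are equivalent to
\begin{equation}\label{defect}
\sum_mg_mq^{d-m-1}\delta_{v[(x-z_0)^m]}(e,q^{L(0)}J(u))=0,\qquad
\delta_{v[f]}(e,q^{L(0)}J(u))=0.
\end{equation}
These hold if $I$ is an intertwining map.

The converse is true when $J$ has dense image. Indeed, let $g\in R_\zeta$ tend
to $x^m$ in $\C((x^{-1}))$; for $v=\omega$, take $g=x^m$. The weights of $M$ are
bounded below, so this isolates the $m$-th term of the first sum. The components
of the vectors $J(u)$ span $M$. Hence $\delta_a=0$ for $a=v[(x-z_0)^m]$ and for
$a$ over $z$, and by partial fractions for all $a$ over $(z_0,z)$.

\emph{Step 2: finiteness.} Let $\Phi$ satisfy \eqref{A}--\eqref{C}. Fix $N$ and
put $E_N=W'_{\le N}\otimes\bW$. Currents of positive order preserve $E_N$. Let
$\OO$ be the ring of holomorphic functions on $|q|<\rho$, and let $\Lambda$ be
the $\OO$-span of $\Phi(E_N,\bU)$. We claim that
\begin{equation}\label{key}
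\Lambda\text{ is finitely generated over }\OO,\qquad
\Phi(E_N,F^r\bU)\subset q^r\Lambda\quad(r\ge0).
\end{equation}
In the first sum of \eqref{expanded}, every exponent $d-m-1$ is at least
$\ord v[g]$. Repeated use of \eqref{B} thus proves the second assertion.

For the first assertion, let $v\in V_{(d)}$ with $d\ge1$, and take
$$g=\frac1{x-\zeta_i},\qquad f=\frac{(x-z_0)^{d-1}}{x-z_j}.$$
Both $v[g]$ and $v[f]$ have positive order, and
$$q^{d-1}g\Big(\frac{x-z_0}q\Big)=\frac{q^d}{x-z_0-q\zeta_i},\qquad
q^{1-d}f(z_0+qx)=\frac{x^{d-1}}{z_0+qx-z_j}.$$
So all coefficients in \eqref{B} and \eqref{C} lie in $\OO$. For
$w'\in W'_{\le N}$ and homogeneous $u,w$, these two equations express
$$\Phi(w'\otimes w,v^{(i)}_{-1}u)\quad\text{and}\quad
(z_j-z_0)^{d-1}\,\Phi(w'\otimes v_{-1}^{(j)}w,u)$$
as $\OO$-linear combinations of values of $\Phi$ on $E_N\times\bU$ for which the
total weight in $\bW\otimes\bU$ is smaller by at least $1$. By induction,
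$\Lambda$ is generated by the values for which $w'\in W'_{\le N}$ and every other
factor lies in a fixed graded complement of $C_1$. This proves \eqref{key}.

By \eqref{A}, a column $\varphi$ of generators of $\Lambda$ satisfies
$q\varphi'=A\varphi$ for a matrix $A$ over $\OO$. By Lemma \ref{ode}, whichever
kind of values $\Phi$ has, $\Lambda$ consists of convergent logarithmic series
of one fixed type.

\emph{Step 3: proof of (1).} Step 2 applied to $\Phi_I$ gives convergence. At
$q=1$, equations \eqref{B} and \eqref{C} say that $I\circ J$ intertwines the
currents over $z_0+\zeta$ and those over $z$. By partial fractions it is an
intertwining map.

For flat families, repeat Step 2 with $\OO$ the ring of holomorphic functions of
$q$ and of $(z_0,z,\zeta)$ near a given point. Lemma \ref{ode}(2) gives locally
uniform convergence, so we may differentiate termwise. The derivatives in
$\zeta_i$ and in $z_j$, $j\ge1$, insert $L(-1)$ in the corresponding factors.
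The derivative in $z_0$ replaces $J$ by $L(-1)J=J\sum_iL(-1)^{(i)}$. These are
the equations of a flat family evaluated at $(z_0+\zeta,z)$.

\emph{Step 4: proof of (2).} We may take $M=T_\zeta(\bU)$ and $J=\tau$. If
$I\circ J=0$, then by \eqref{A} all derivatives of $\Phi_I$ vanish at $q=1$. So
$\Phi_I=0$, and $I=0$ because $J$ has dense image.

Now let $H$ be an intertwining map at $(z_0+\zeta,z)$. Let $H_q$ be its
transport to $(z_0+q\zeta,z)$, and put
$$\Phi(e,u)=H_q(e,q^{L(0)}u).$$
Flatness gives \eqref{A}. The intertwining property of $H_q$ gives \eqref{B} and
\eqref{C}, because
$v[f]_{z_0+q\zeta}\,q^{L(0)}=q^{1-d}q^{L(0)}v[f(z_0+qx)]_\zeta$ on $\bU$ for
every current $v[f]$. By Step 2 there is an expansion
$$\Phi(e,u)=\sum_{h,l}c_{h,l}(e,u)\,q^h\frac{(\log q)^l}{l!},$$
and \eqref{A} says that $c_{h,l}(e,u)=c_{h,0}(e,(L-h)^lu)$.

Fix $h$ and $e\in E_N$. The powers of $\log q$ in $\Lambda$ are bounded, so
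$c_{h,0}(e,\cdot)$ vanishes on $(L-h)^r\bU$ for large $r$. The real parts of the
exponents in $\Lambda$ are bounded below, so by \eqref{key} it also vanishes on
$F^r\bU$ for large $r$. By \eqref{weight-space}, there is a bilinear form $I$ on
$E\times M$ with $c_{h,0}(e,u)=I(e,\pi_hJ(u))$ for all $h,e,u$. Then
$\Phi=\Phi_I$. By Step 1, $I$ is an intertwining map, and setting $q=1$ gives
$H=I\circ J$.

The last assertion of (2) follows because $\phi(I\circ J)=(\phi I)\circ J$ for
every module map $\phi$.
\end{proof}

We can sew into any point of a configuration, and we write $\circ_i$ when the
point has to be named.

\begin{prop}\label{assoc}
Sewing is associative. If $H$ is sewn into a point of $J$, then
$(I\circ J)\circ H=I\circ(J\circ H)$. If $J$ and $H$ are sewn into different
points of $I$, then $(I\circ J)\circ H=(I\circ H)\circ J$. Each identity holds
whenever both of its sides are defined.
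\end{prop}

\begin{proof}
In the final configuration, let $D_H$ be an open disc about the insertion point
of $H$, just large enough to contain the points of $H$. Let $D_J$ be the
analogous disc for $J$, containing also the points of $H$ in the first case. The
points of $H$ and its insertion point lie in $D_H\cap D_J$ in the first case and
in $D_H\setminus\overline{D_J}$ in the second. This open set is connected, and
all four sewings remain defined while the points of $H$ move in it. Sewing
commutes with transport, so we may assume that these points are very close to
their insertion point. By \eqref{scale}, everything then remains defined when
$H$ is replaced by $q^{L(0)}H$ with $0<|q|<2$.

A matrix coefficient of the right side is now a sum $\sum_hG_h(q)$ over the
weights $h$ of the target of $J$. By Theorem \ref{sewing}(1), this sum converges
locally uniformly, and each $G_h$ is a convergent logarithmic series whose type
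depends only on the target of $H$. By Lemma \ref{ode}(3), we may sum over $h$
coefficientwise. The result is the series that defines
$(I\circ J)\circ q^{L(0)}H$. Now put $q=1$.
\end{proof}

\begin{prop}\label{vacuum}
For $n\ge1$, the map $I\mapsto I(\one\otimes\cdot)$ is a bijection from
$\II_{(z_0,z)}(V\otimes\bW;W)$ to $\II_z(\bW;W)$. It commutes with transport and
with sewing, and it preserves universality.
\end{prop}

\begin{proof}
We have $a_{z_0}\one=0$ for every current $a$ over $z$, and in particular
$L(-1)\one=0$. So the map is well defined and commutes with transport. It
commutes with sewing term by term. It is injective, since
$I(v\otimes w)=a_\infty I(\one\otimes w)-I(\one\otimes a_zw)$ for
$a=v[(x-z_0)^{-1}]$. For surjectivity we may move $z_0$ close to $z_1$. Then
$H\circ_1Y_{W_1}(\cdot,z_0-z_1)$ is a preimage of $H$. The bijection is natural
in $W$, so it preserves universality.
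\end{proof}

\section{Proof of the main theorem}

In this section, we add local coordinates to the results above and then prove
Theorem \ref{main}. The coordinates are not needed for the associativity of
intertwining operators or for the braided tensor category.

Let $K(n)$ be the space of tuples $Q=(\gamma_1,\dots,\gamma_n)$ of M\"obius
transformations for which the points $z_i=\gamma_i(0)$ are finite and distinct.
This is the moduli space of spheres with $n+1$ punctures and M\"obius local
coordinates, namely $\gamma_i^{-1}$ at $z_i$ and $1/x$ at $\infty$. It contains
$X_n$ as the tuples of translations. The sewn sphere $Q\circ_iQ'$ is obtained by
replacing $\gamma_i$ with the tuple $\gamma_iQ'$. It is defined when some closed
disc about $0$ contains the finite punctures of $Q'$ in its interior and is
mapped by $\gamma_i$ into $\C\setminus\{z_j:j\ne i\}$.

Identify the transformations $x+c$, $\beta x$ and $x/(1-\alpha x)$ with
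$e^{cL(-1)}$, $\beta^{L(0)}$ and $e^{\alpha L(1)}$, and write
$\gamma_i=e^{z_iL(-1)}\beta_i^{L(0)}e^{\alpha_iL(1)}$. An \emph{intertwining map
at $Q$} is a map
$$I_Q=I_z\,\bigotimes_i\beta_i^{L(0)}e^{\alpha_iL(1)},
\qquad I_z\in\II_z(\bW;W).$$
The space of such maps does not depend on the choice of the $\log\beta_i$,
because $e^{2\pi iL(0)}$ is a module automorphism. We transport $I_Q$ by
transporting $I_z$ and varying the $\log\beta_i$ continuously. Flatness and the
intertwining property for $\xi\in\mathfrak{sl}_2$ then read
$$dI_Q=I_Q\sum_i(\gamma_i^{-1}d\gamma_i)^{(i)},\qquad
\xi I_Q=I_Q\sum_i(\gamma_i^{-1}\xi\gamma_i)^{(i)}.$$
Consequently,
\begin{equation}\label{covariance}
\frac{d}{dt}I_{e^{t\xi}Q}=\xi\,I_{e^{t\xi}Q}.
\end{equation}

\begin{prop}\label{mobius}
Theorem \ref{sewing} and Propositions \ref{assoc} and \ref{vacuum} hold for
intertwining maps at points of the spaces $K(n)$.
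\end{prop}

\begin{proof}
Let $H$ be the flat family obtained by sewing the families underlying $I_Q$ and
$J_{Q'}$, after shrinking the configuration of $Q'$. We claim that, for small
$q$, the series $I_Q\circ_iq^{L(0)}J_{Q'}$ converges to the value of $H$ at
$Q\circ_iq^{L(0)}Q'$. If $\alpha_i=0$, this is Theorem \ref{sewing}(1) together
with \eqref{scale}.

In general, let $Q_0$ be $Q$ with $\alpha_i$ replaced by $0$. Apply the case just
treated to $Q_0$ and $e^{tL(1)}Q'$, with $t$ as a parameter. By
\eqref{covariance} and locally uniform convergence, the double series
$I_{Q_0}\circ_iq^{L(0)}e^{tL(1)}J_{Q'}$ converges for small $q$ and $t$ to the
value of $H$ at $Q_0\circ_iq^{L(0)}e^{tL(1)}Q'$. Substituting $t=\alpha_iq$
proves the claim, since
$q^{L(0)}e^{\alpha_iqL(1)}=e^{\alpha_iL(1)}q^{L(0)}$.

If $Q\circ_iQ'$ is defined, then $Q\circ_iq^{L(0)}Q'$ is defined for
$0<|q|<\rho$, for some $\rho>1$. By Lemma \ref{ode}(3), the claim extends to
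this range. The convergence is locally uniform in $Q$ and $Q'$ by Cauchy's
estimates. Thus sewing over $K(n)$ is sewing over $X_n$, preceded and followed by
parallel transport, and Theorem \ref{sewing} carries over.

The proof of Proposition \ref{assoc} is unchanged, with discs that are centered
in the local coordinates. Proposition \ref{vacuum} carries over because $L(0)$
and $L(1)$ annihilate $\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Associativity of intertwining operators.} A product is obtained by sewing
$P(z_2)$ into the second point of $P(z_1)$, which is possible when
$|z_1|>|z_2|>0$. An iterate is obtained by sewing $P(z_1-z_2)$ into the first
point of $P(z_2)$, which is possible when $|z_2|>|z_1-z_2|>0$. By Theorem
\ref{sewing}(1), both converge absolutely to intertwining maps at $(z_1,z_2,0)$.
Fix a point of the common region. By Theorem \ref{sewing}(2), every intertwining
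map there is a product with intermediate module $T_{P(z_2)}(W_2\otimes W_3)$, and
also an iterate with intermediate module $T_{P(z_1-z_2)}(W_1\otimes W_2)$. Both
expressions are flat, so their equality persists under continuation throughout
the region.

\emph{The vertex tensor category.} For $Q\in K(n)$ with $n\ge1$, let
$\boxtimes_Q(W_1,\dots,W_n)$ be the target of a universal intertwining map
$\tau_Q$ at $Q$. It exists by Theorem \ref{tensor} and is functorial by
universality. For the identity element of $K(1)$, we take the identity functor
and the identity map. For the one point of $K(0)$, we take $V$ with the vector
$\one$, and sewing it into a puncture means inserting $\one$.

Two universal maps at the same $Q$ with the same source differ by a unique
isomorphism of their targets. Universality is preserved by transport, by
relabeling the punctures and by sewing. We therefore obtain the following natural
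isomorphisms.
\begin{enumerate}
\item A homotopy class of paths from $Q$ to $\widetilde Q$ gives the parallel
transport isomorphism $\boxtimes_Q\to\boxtimes_{\widetilde Q}$. It takes the
transport of $\tau_Q$ to $\tau_{\widetilde Q}$.
\item A permutation $\sigma$ gives the commutativity isomorphism. It takes
$\tau_Q$, relabeled by $\sigma$, to $\tau_{\sigma Q}$.
\item A sewn sphere gives the sewing isomorphism
$\boxtimes_Q\circ_i\boxtimes_{Q'}\to\boxtimes_{Q\circ_iQ'}$. It takes
$\tau_Q\circ_i\tau_{Q'}$ to $\tau_{Q\circ_iQ'}$.
\end{enumerate}
The unit isomorphisms are the cases of (3) with $Q'\in K(0)$. The substitution
isomorphisms are the cases with $Q$ or $Q'$ in $K(1)$. Two decompositions of one
element of $K(3)$ give an associativity isomorphism $\mathcal A$. For the two
decompositions of $(z_1,z_2,0)$ above, it is characterized by
$$\mathcal A\big(w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)\big)
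=(w_1\boxtimes_{P(z_1-z_2)}w_2)\boxtimes_{P(z_2)}w_3,$$
so it is the isomorphism used in \cite{HLZ} and \cite{H3}.

Coherence means that (1) and (2) respect composition, that (1), (2) and (3) are
compatible with one another, and that (3) is unital and associative wherever the
sewings are defined. Each condition is an equality of two module maps out of the
target of a universal map, so it can be checked after composing with that map. It
then becomes the same condition on intertwining maps. There, compatibility of
sewing with transport is Theorem \ref{sewing}(1), associativity is Proposition
\ref{assoc}, and the cases involving $K(0)$ are Proposition \ref{vacuum}, all as
extended by Proposition \ref{mobius}. The other conditions hold by definition.

\emph{The braided tensor category.} Put $\boxtimes=\boxtimes_{P(1)}$ and
$\tau=\tau_{P(1)}$. Let $\Omega_n\subset X_n$ be the set of real configurations
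$z_1>\cdots>z_n$. It is convex, and so is the set of pairs in
$\Omega_n\times\Omega_k$ that can be sewn at a given point. We may thus identify
intertwining maps at all points of $\Omega_n$ by transport. Sewing becomes an
associative operation that is always defined. Each bracketing $B$ of
$W_1\boxtimes\cdots\boxtimes W_n$ carries a universal map $\tau_B$, obtained by
sewing copies of $\tau$.

The associator is the isomorphism taking $\tau_{1(23)}$ to $\tau_{(12)3}$. Every
edge $B\to B'$ of the pentagon takes $\tau_B$ to $\tau_{B'}$, so the pentagon
commutes. The unit isomorphisms take $\tau(\one\otimes\cdot)$ and
$\tau(\cdot\otimes\one)$ to the flat family through the identity map. Both sides
of the triangle take $\tau_{1(23)}(\cdot\otimes\one\otimes\cdot)$ to $\tau$, so
the triangle commutes.

The braiding $\mathcal R:W_1\boxtimes W_2\to W_2\boxtimes W_1$ takes $\tau_{12}$
to the transport of $\tau_{21}$ along a counterclockwise half turn, with the
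points relabeled. Since sewing commutes with transport, every edge $B\to B'$ of a
hexagon takes $\tau_B$ to the transport of $\tau_{B'}$ along the corresponding
braid. On one side of the hexagon, a point passes the other two together. On the
other side, it passes them one after the other. These paths are homotopic, so
both hexagons commute.

Finally, $\theta=e^{2\pi iL(0)}$ is a natural automorphism with $\theta_V=1$. The
map $\mathcal R^2\tau$ is the transport of $\tau$ along a full counterclockwise
turn. So \eqref{scale} with $\log q=2\pi i$ reads
$\theta\tau=\mathcal R^2\tau(\theta\otimes\theta)$. Hence
$\theta_{W_1\boxtimes W_2}=\mathcal R^2(\theta_{W_1}\boxtimes\theta_{W_2})$, and
$\theta$ is a twist.
\end{proof}

\begin{rema}
When $V$ has a conformal vector, one can also allow arbitrary analytic local
coordinates. As noted in \cite[Remark 2.9]{H3}, that extension is obtained from
the $P(z)$-tensor products and their structure isomorphisms by the Virasoro
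sewing theory of \cite{H1}. The data constructed above are the same as those of
\cite{H3}, so the extension applies in the same way. We have not reproved it, and
nothing above depends on it.
\end{rema}

\begin{thebibliography}{CJORY}

\bibitem[CL]{CL} E. A. Coddington and N. Levinson, {\it Theory of Ordinary
Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem[CJORY]{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and
J. Yang, Tensor categories arising from the Virasoro algebra, {\it Adv. Math.}
{\bf 380} (2021), 107601.

\bibitem[CY]{CY} T. Creutzig and J. Yang, Tensor categories of affine Lie
algebras beyond admissible levels, {\it Math. Ann.} {\bf 380} (2021),
1991--2040.

\bibitem[GK]{GK} M. R. Gaberdiel and H. G. Kausch, Indecomposable fusion
products, {\it Nucl. Phys. B} {\bf 477} (1996), 293--318.

\bibitem[G]{G} B. Gui, Convergence of sewing conformal blocks,
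arXiv:2011.07450.

\bibitem[GZ]{GZ} B. Gui and H. Zhang, Analytic conformal blocks of
$C_2$-cofinite vertex operator algebras, I--III; Part I, arXiv:2305.10180.

\bibitem[H1]{H1} Y.-Z. Huang, {\it Two-Dimensional Conformal Geometry and Vertex
Operator Algebras}, Progress in Math. 148, Birkh\"auser, Boston, 1997.

\bibitem[H2]{H2} Y.-Z. Huang, Differential equations and intertwining operators,
{\it Commun. Contemp. Math.} {\bf 7} (2005), 375--400.

\bibitem[H3]{H3} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories,
arXiv:2509.20737.

\bibitem[HL]{HL} Y.-Z. Huang and J. Lepowsky, Tensor products of modules for a
vertex operator algebra and vertex tensor categories, in: {\it Lie Theory and
Geometry}, Progress in Math. 123, Birkh\"auser, Boston, 1994, 349--383.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor
category theory, I--VIII; Part I, arXiv:1012.4193; Part II, arXiv:1012.4196;
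Part III, arXiv:1012.4197; Part VIII, arXiv:1110.1931.

\bibitem[KR]{KR} S. Kanade and D. Ridout, NGK and HLZ: fusion for physicists and
mathematicians, arXiv:1812.10713.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine
Lie algebras, I, II, {\it J. Amer. Math. Soc.} {\bf 6} (1993), 905--947,
949--1011.

\bibitem[M1]{M1} M. Miyamoto, $C_1$-cofiniteness and fusion products of vertex
operator algebras, arXiv:1305.3008.

\bibitem[M2]{M2} M. Miyamoto, Associativity of fusion products of $C_1$-cofinite
$\N$-gradable modules of vertex operator algebra, arXiv:2105.01851.

\bibitem[Mo]{Mo} Y. Moriwaki, Vertex operator algebra and parenthesized braid
operad, arXiv:2209.10443.

\bibitem[NT]{NT} K. Nagatomo and A. Tsuchiya, Conformal field theories associated
to regular chiral vertex operator algebras I: theories over the projective line,
{\it Duke Math. J.} {\bf 128} (2005), 393--471.

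\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, {\it Int. J. Mod. Phys.
B} {\bf 8} (1994), 3693--3702.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on
universal family of stable curves with gauge symmetries, {\it Adv. Stud. Pure
Math.} {\bf 19} (1989), 459--566.

\bibitem[TW]{TW} A. Tsuchiya and S. Wood, The tensor structure on the
representation category of the $\mathcal W_p$ triplet algebra, {\it J. Phys. A}
{\bf 46} (2013), 445203.

\end{thebibliography}

\end{document}
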